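# A short proof of the Kähler extension theorem in codimension at most nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chion and Dajczer proved that a real Kähler submanifold of codimension $p\le 9$ with small complex relative nullity has a Kähler extension, unless $p\ge7$ and it is complex ruled. We give a short, self-contained proof, including their nullity estimate and their statement on minimality. The proof also removes the ruled alternative for $p=7$, which settles the Yan–Zheng conjecture in that codimension.

## 1. Introduction

Let $f\colon M^{2n}\to\mathbb R^{2n+p}$ be a smooth isometric immersion of a Kähler manifold, with second fundamental form $\alpha$ and relative nullity $\Delta$. Put $\nu^c_f=\dim(\Delta\cap J\Delta)$. We call $f$ a *real Kähler submanifold* if there is no open set on which it lies in a hyperplane or is holomorphic for a complex structure of $\mathbb R^{2n+p}$.

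A *Kähler extension* of $f$ is a real Kähler submanifold $F\colon N^{2n+2r}\to\mathbb R^{2n+p}$, $r\ge1$, such that $M$ is a complex submanifold of $N$ and $F|_M=f$. We call $f$ *$d$-complex ruled* if $M$ is foliated by complex submanifolds of real dimension $d$ that $f$ maps onto open subsets of affine subspaces.

(The definition in [CD] also says "nowhere flat". We do not need this for $M$. It cannot be required of $N$: if $\mathbb C^{n+1}$ is rolled into a cylinder in $\mathbb R^{2n+3}$, the extension of a generic complex hypersurface is that flat cylinder.)

**Known results.** Yan and Zheng [YZ] conjectured that for $p\le11$ the condition $\nu_f^c<2n-2p$ forces a Kähler extension on each component of an open dense set. The case $p=3$ is due to Dajczer and Gromoll [DG], and $p=4$ to Yan and Zheng. De Carvalho and Guimarães [CG] treated $p\le6$, but [CD] points out a flaw in their extension step.

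The best result I know is Theorem 1 of Chion and Dajczer [CD]. It is the theorem below with the additional alternative $(p,t)=(7,8)$ in (b). Theirs is the only proof I know. It uses the algebraic structure theorem of [CD2], the extension theory of [CD1], a chain of three normal subbundles with rank estimates, and a case analysis of those ranks.

**Theorem 1.** *Let $f\colon M^{2n}\to\mathbb R^{2n+p}$, $p\le9$, be a real Kähler submanifold with $\nu_f^c<2n-2p$ everywhere. On each component of an open dense subset of $M$, at least one of the following holds.*

*(a) $f$ has a Kähler extension $F\colon N^{2n+2r}\to\mathbb R^{2n+p}$ with $2r<p$ and $\nu_F^c\ge 2n-2p+6r$ everywhere. Moreover, $F$ is minimal if and only if $f$ is.*

*(b) $(p,t)=(8,12)$ or $(9,16)$, and $f$ is $(2n-t)$-complex ruled.*

**What is new.** We encode a candidate extension as an isotropic bundle $W\supset T^{1,0}M$, and we choose $W$ to be extremal instead of constructing it. A one-page rank estimate replaces the structure theorem. No result of [CD], [CD1] or [CD2] is used.

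Sections 2–4 prove the theorem outside one configuration. Even in that configuration they give either the ruled alternative $(7,8)$ of [CD], or an extension with $p=9$, $r=1$ and $\nu_F^c\ge2n-14$. So these sections already prove the dichotomy "extension or ruled" of [CD]. Section 5 is needed only to obtain the full nullity bound for $p=9$ and to remove the ruled alternative for $p=7$. It uses the Cauchy–Kovalevskaya theorem.

Several ideas are borrowed. Regular elements of flat bilinear forms are due to Moore [Mo]. Extending along the kernel of a flat form comes from [DF] and [CD]. The complexified Gauss equation is used as in [FHZ], and the matrix coordinates of §5.2 are like those of [CT].

## 2. Horizontal bundles

It suffices to find, in every nonempty open set, a nonempty connected open set on which (a) or (b) holds. Indeed, a maximal disjoint family of such sets has dense union. We therefore shrink $M$ freely, and assume that all kernels, images and sums of bundles have constant rank.

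Extend the Euclidean product complex bilinearly to $\mathbb C^{2n+p}$. Through $df$, regard $T=T^{1,0}M$ and $V=T\oplus\bar T$ as subbundles of the trivial bundle $\mathbb C^{2n+p}$. For $Y\in V$, the symbol $Yw$ denotes the ordinary derivative of a vector function $w$. Expressions such as $VK$ or $\phi_VW$ denote spans.

For a subbundle $W$ of the trivial bundle, define the tensor $\phi$ and its kernel by
$$\phi_Yw=Yw \bmod W,\qquad K=K(W)=\{w\in W:\phi_Vw=0\}.$$
For a section $k$ of $K$ we have $YZk-ZYk=[Y,Z]k\in W$. This is the Codazzi equation
$$\phi_Y(Zk)=\phi_Z(Yk).\tag{C}$$
In particular, $\phi_Z=0$ implies $ZK\subset K$.

Call $W$ *horizontal* if $\langle w,w'\rangle=0=\langle dw,w'\rangle$ for all sections $w,w'$. Then $\phi$ takes values in the nondegenerate quadratic bundle $Q=W^\perp/W$. The exterior derivative of $\langle dw,w'\rangle=0$ shows that $\phi$ is flat:
$$\langle\phi_Yw,\phi_Zw'\rangle=\langle\phi_Zw,\phi_Yw'\rangle.\tag{F}$$
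These notions make sense over any manifold. An almost complex structure on a Euclidean submanifold is Kähler exactly when its $(1,0)$-bundle is horizontal.

Call $W$ *admissible* if it is a horizontal bundle over an open subset of $M$ and contains $T$. For such $W$ put
$$D=K\cap T,\qquad \mathcal W=W/K,\qquad\mathcal T=T/D\subset\mathcal W,$$
$$r=\operatorname{rk}W/T,\qquad q=\operatorname{rk}Q=p-2r,\qquad\rho=\operatorname{rk}\mathcal W,$$
$$\delta(W)=\rho-q=n-p+3r-\operatorname{rk}K.$$
Since $\nu_f^c=2\operatorname{rk}K(T)$, the hypothesis of Theorem 1 says that $\delta(T)>0$.

For $Z\in T$ we have $\phi_YZ=\alpha(Y,Z)\bmod W$. Hence
$$\phi_YZ=\phi_ZY\qquad(Y,Z\in T).\tag{S}$$
Applying (F) to the bundle $T$ gives
$$|\alpha(\bar Y,Z)|^2=\langle\alpha(\bar Y,Y),\alpha(\bar Z,Z)\rangle\qquad(Y,Z\in T).$$
Summing over a unitary basis recovers a fact from [DR]: $f$ is minimal if and only if $\alpha(\bar T,T)=0$, that is, $f$ is pluriharmonic. In particular, if an extension $F$ is minimal, so is $f$.

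The vector $\alpha(\bar Z,Z)$ is real, so it vanishes if it is null. The same identity therefore gives:
$$\text{if $Z\in T$ and $\phi_{\bar Z}Z$ is null, then }\alpha(\bar T,Z)=0.\tag{H}$$
By (S), (H) and conjugation,
$$\bar TD\subset T,\qquad\phi_ZT=0\quad\text{for }Z\in D\oplus\bar D.\tag{1}$$

Write $W_{\mathbb R}=\{w+\bar w:w\in W\}$.

**Lemma 2.** *Suppose $f$ and an admissible $W$ extend to a map $g$ and a horizontal bundle $W$ on a manifold $\tilde M\supset M$, with $K$ of constant corank at most $q$. Suppose that $\operatorname{im}dg\subset W_{\mathbb R}$ everywhere, and that $\operatorname{im}dg+K_{\mathbb R}=W_{\mathbb R}$ along $M$.*

*Then locally $M$ is a complex submanifold of a Kähler manifold $N^{2n+2r}$, and $f$ extends to an isometric immersion $F$ of $N$ with $\nu^c_F\ge2n-2p+6r$. If $\tilde M\supset M$ and $W$ are holomorphic, and $g=G+\bar G$ with $G$ holomorphic and $\operatorname{im}dG\subset W$, then $F$ can be taken minimal.*

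*Proof.* On the total space of $K$ put $F(y,k)=g(y)+k+\bar k$. Its differential takes values in $W_{\mathbb R}$, and is onto $W_{\mathbb R}$ along $M$. Choose a submanifold $N^{2n+2r}\supset M$ on which $F$ is an immersion.

The tangent spaces of $N$ are the spaces $W_{\mathbb R}$. So the pullback of $W$, being horizontal, is the $(1,0)$-bundle of a Kähler structure. The submanifold $M$ is complex because $T\subset W$. Also
$$\nu_F^c\ge2\operatorname{rk}K\ge2(n+r-q)=2n-2p+6r.$$

In the holomorphic case $K$ is holomorphic, and we choose $N$ complex. Then $G+k$ is holomorphic with derivatives in $W$. So the two complex structures on $N$ agree, and $F$ is pluriharmonic. ∎

**Corollary 3.** *If an admissible $W$ satisfies $K+T=W$ and $\delta(W)\le0$, then (a) holds.*

*Proof.* Apply Lemma 2 with $\tilde M=M$. We have $r\geq1$ because $\delta(T)>0$. We have $2r<p$ because otherwise $W=W^\perp$ is constant and $f$ is holomorphic.

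If $F$ lay in a hyperplane or were holomorphic on an open set, the same would hold for $f$, since $T\subset W$ and $N\to M$ is a submersion near $M$. Finally, if $f$ is minimal, then $\phi_{\bar T}$ vanishes on $K+T=W$. So $W$ is holomorphic and $F$ can be taken minimal. ∎

Call an admissible bundle *maximal* if it has no larger admissible bundle over any open subset. An admissible bundle of largest possible rank is maximal.

**Lemma 4.** *Let $w$ be a section of an admissible $W$ with $\phi_Vw\perp\phi_VW$. Then $W+Vw$ is admissible. Hence, for maximal $W$ and after shrinking,*
$$\phi_Vw\perp\phi_VW\ \Longrightarrow\ w\in K.\tag{M}$$

*Proof.* The bundle $W+Vw$ is isotropic and orthogonal to $VW$. So its derivatives are orthogonal to $W$, and it only remains to show that $\langle XYw,Zw\rangle=0$. This expression is symmetric in $X,Y$, because $\langle[X,Y]w,Zw\rangle=0$. It is skew in $Y,Z$, because $\langle Yw,Zw\rangle=0$. Hence it vanishes. ∎

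## 3. The rank estimate

**Proposition 5.** *If $p\le9$ and $W$ is maximal, then $\delta(W)\le0$. Moreover, for generic $X\in V$ the space $U=\phi_V(\ker\phi_X)$ is isotropic. It is zero if $q\le3$, and has dimension at most one if $q\le5$.*

*Proof.* Work at a point and regard $\phi_Y$ as a map $\mathcal W\to Q$. Put $b_Y(w,w')=\langle\phi_Yw,\phi_Yw'\rangle$. By (F), its polarization in $Y$ is $\langle\phi_Yw,\phi_Zw'\rangle$. So by (M), no nonzero vector lies in the kernel of every $b_Y$.

Choose $X$ such that $\phi_X$ and $b_X$ both have maximal rank. Put $L=\ker\phi_X\subset\mathcal W$, $I=\operatorname{im}\phi_X$ and $\tau=\dim U$. We have $U\subset I$, since otherwise some $\phi_{X+\varepsilon Y}$ would have larger rank. By (F), $U\perp I$. Thus $U$ is isotropic, and
$$\dim I\le q-\tau,\qquad\operatorname{rank}b_X\le q-2\tau.$$
Since $\rho=\dim I+\dim L$, the inequality $\dim L\le\tau$ implies $\rho\le q$. This holds in particular if some $\phi_Y\colon L\to U$ is injective.

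Assume $L\ne0$. Let $\kappa$ be the maximal rank of the pairings $b_Y\colon L\times\mathcal W\to\mathbb C$, so that $1\le\kappa\le\tau$. Since $b_Y(L,L)=0$, a form $b_Y$ attaining $\kappa$ has rank at least $2\kappa$. Hence
$$2\kappa+2\tau\le q\le9.\tag{2}$$
This proves the assertions about $U$.

If $\kappa=\tau$, choose $Y$ attaining $\kappa$. Then no nonzero vector of $U$ is orthogonal to $\phi_Y\mathcal W$. If $v\in L$ and $\phi_Yv=0$, then (F) gives $\phi_Vv\perp\phi_Y\mathcal W$, so $v=0$. Thus $\phi_Y|_L$ is injective.

Otherwise (2) gives $\kappa=1$, $\tau\ge2$ and $q\ge6$, so $r\le1$. A rank one matrix of polynomials is a column times a row, by unique factorization. Thus
$$b_Y(v,w)=a_v(Y)\,\mu_w(Y)\qquad(v\in L,\ w\in\mathcal W).$$
Here $a_v,\mu_w$ are homogeneous polynomials whose degrees add up to two. They depend linearly on $v,w$, and $v\mapsto a_v$ is injective.

Suppose $\deg a\le1$. Choose $w,Y$ with $\mu_w(Y)\ne0$. If $\phi_Yv=0$, then $a_v\mu_w$ vanishes to second order at $Y$. So does $a_v$, which forces $a_v=0$. Again $\phi_Y|_L$ is injective.

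We are left with $\deg a=2$. Polarizing,
$$\langle\phi_Yv,\phi_Zw\rangle=a_v(Y,Z)\,\mu(w),$$
with $a_v$ symmetric and $0\ne\mu\in\mathcal W^*$. If $v\in L\cap\mathcal T$, then (H) gives $a_v(\bar T,V)=0$, so $v$ is determined by $a_v|_{T\times T}$. There are two possibilities.

*Suppose $\mu|_T\neq0$.* By (S), $a_v(Y,Z)\mu(Z')$ is symmetric in $Y,Z,Z'\in T$. So $a_v|_{T\times T}$ is a multiple of $\mu\otimes\mu$. Hence $\dim (L\cap\mathcal T)\le1$, and $\dim L\le1+r\le2\le\tau$.

*Suppose $\mu|_T=0$.* Then $\mathcal T=\ker\mu$. This space contains $L$, because $b_Y(L,L)=0$. Also $S=\phi_VT$ is orthogonal to $U$. Fix $w$ with $\mu(w)=1$, and represent $v\in L$ by a vector of $T$. By (F) and (S),
$$\langle\phi_vw,\phi_ZY\rangle=\langle\phi_Zw,\phi_Yv\rangle=a_v(Y,Z)\qquad(Y\in T,\ Z\in V).$$
So $\phi_ZY\mapsto a_v(Y,Z)$ is a well-defined linear form on $S$. It vanishes on $\phi_XT$ and determines $v$. Therefore
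$$\rho-1=\dim\phi_XT+\dim L\le\dim S\le q-\tau,$$
and again $\rho\le q$. ∎

## 4. Proof of Theorem 1

### 4.1. Some admissible bundle has $q\le3$

Take $W$ maximal with $q\le 3$. By Proposition 5, $\rho\le q\le3$ and there is a vector field $X$ with $\ker\phi_X=K$. Put $K^0=W$ and $K^{i+1}=K(K^i)$. Then
$$K^{i+1}=\{k\in K^i:Xk\in K^i\}.$$
Indeed, this holds for $i=0$. If $i\geq1$ and $k,Xk\in K^i$, then (C) for the bundle $K^{i-1}$ gives $X(Yk)\in K^{i-1}$ for all $Y$. So $Yk\in K^i$ by induction.

Thus $X$ embeds $K^i/K^{i+1}$ in $K^{i-1}/K^i$, and all these quotients have rank at most $3$.

Let $i\ge0$ be the first index with $K^i+T=K^{i+1}+T$, and call this admissible bundle $W'$. We have $K(W')\supset K^{i+1}$, so $K(W')+T=W'$. Moreover,
$$\operatorname{rk}W'\le\operatorname{rk}W-i,\qquad\operatorname{rk}K(W')\ge\operatorname{rk}K-3i.$$
Hence $\delta(W')\le\delta(W)\le0$, and Corollary 3 gives (a).

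### 4.2. Every admissible bundle has $q\ge4$

Now $r\le2$ for every admissible bundle. Among all of them, choose $W$ with least $\delta$, and subject to this with least rank. By Proposition 5, $\rho\le q$. By Corollary 3, we may assume $K+T\ne W$.

If $K+T\subset W'\subsetneq W$, then $K(W')=\{k\in K:Vk\subset W'\}$ and $\delta(W')>\delta(W)$. This means
$$\operatorname{rk}K/K(W')>3\operatorname{rk}W/W'.\tag{3}$$

**Lemma 6.** *If a vector field $Z$ satisfies $\phi_ZT=0$, then $\phi_Z=0$, and hence $ZK\subset K$.*

*Proof.* Otherwise $W'=\ker\phi_Z\supset K+T$ has corank $s\ge1$ on some open set. By (C), $k\mapsto Zk$ embeds $K/K(W')$ in $\mathcal W$. So (3) gives $3s<\rho\le q\le9-2s$, and $s=1$.

Let $u$ span the image of $\phi_Z$. By (C), the vectors $w=Zk$ satisfy $\phi_Yw=\theta(Y)u$, where the forms $\theta$ fill a space of dimension at least $4$. By (F), each $1$-form $Y\mapsto\langle u,\phi_Yw'\rangle$ is proportional to all these $\theta$, so it is zero.

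By Lemma 4, $W+\mathbb Cu$ is admissible. Its kernel contains $K$ and all the vectors $Zk$. So $\delta(W+\mathbb Cu)\le\delta(W)+3-4$, a contradiction. ∎

Put
$$W_1=K+T,\qquad K_1=K(W_1),\qquad s=\operatorname{rk}W/W_1,\qquad c=\operatorname{rk}T/D=\rho-s.$$
Define $\psi\colon V\times K\to W/W_1$ by $\psi(Y,k)=Yk\bmod W_1$. Its right kernel is $K_1$. By (1) and Lemma 6, $\psi(\bar T,D)=0$ and $\psi(D,K)=0$. So $D/(D\cap K_1)$ embeds in $\operatorname{Hom}(T/D,W/W_1)$, and
$$\operatorname{rk}D/(D\cap K_1)\le cs.\tag{4}$$

A subbundle $R\subset T$ with $ZR\subset R$ for all $Z\in R\oplus\bar R$ defines a complex ruling, since $R_{\mathbb R}$ is integrable and constant along its leaves. Rulings can be cut into parallel complex affine subspaces of any smaller dimension. So for $p=8,9$, statement (b) follows once we find such an $R$ of corank at most $2p-10$ in $T$.

**Case $K\subset T$.** Here $K=D$ and $s=r$. By (3) and (4),
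$$4\le c\le q-r=p-3r.$$
So $r=1$ and $p\ge7$. By (1) and Lemma 6, $D$ defines a ruling of corank $c\le p-3$. This gives (b) if $p\geq8$. If $p=7$, then $c=\operatorname{rk}K/K_1=4$.

**Case $K\not\subset T$.** Here $r=2$ and $s=1$, so $p\ge8$ and $c\le p-5$.

Suppose first that $K_1\subset T$, and let $Z\in K_1\oplus\bar K_1$. We have $ZK\subset K$ by Lemma 6, and $ZT\subset W_1$ by (1) applied to $W_1$. Thus $ZW_1\subset W_1$, and (C) gives $ZK_1\subset K_1$. By (4), $K_1$ has corank at most $2c\le2p-10$ in $T$. This gives (b).

Otherwise $K_1+T=W_1$, so $K=K_1+D$. Then (3) and (4) give
$$4\le\operatorname{rk}K/K_1\le c\le p-5.$$
So $p=9$ and $c=\operatorname{rk}K/K_1=4$.

The two unfinished cases have the same structure. In both, $q=5$, so $W$ is maximal by the hypothesis of §4.2. In both, $K=K_1+D$, so $\psi(\bar T,K)=0$. Thus only the following configuration remains.

> **(E)** $W$ is maximal and satisfies Lemma 6, $\rho=q=5$, and $K+T$ is the kernel of a nonzero linear form $\lambda$ on $W$. The pairing $\psi(Y,k)=\lambda(Yk)$ on $V\times K$ has rank $4$ and left kernel $D\oplus\bar T$.

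## 5. Configuration (E) implies (a)

### 5.1. Linear algebra

**Lemma 7.** *Some $\phi_X\colon\mathcal W\to Q$ is invertible.*

*Proof.* Suppose not. By Proposition 5, for generic $X$ there is $v\ne0$ in $\mathcal W$ with $\phi_Yv=\theta(Y)u$, where $u$ is null and $\theta(X)=0$. Choosing each $X$ outside the kernels of the previous forms, we get four such triples $(v_i,\theta_i,u_i)$ with pairwise independent $\theta_i$. By (F) and (M),
$$\langle u_i,u_j\rangle=0,\qquad\langle u_i,\phi_Yw\rangle=\theta_i(Y)\mu_i(w),\qquad0\ne\mu_i\in\mathcal W^*.$$
In particular the $u_i$ are pairwise independent.

Each plane $\operatorname{span}(v_i,v_j)$ contains a nonzero vector of the hyperplane $\mathcal T$. Applying (H) to that vector shows that $\theta_i$ or $\theta_j$ vanishes on $\bar T$. So we may assume that $\theta_1,\theta_2,\theta_3$ vanish on $\bar T$.

Also $\mu_i|_T\ne0$. Otherwise $\mu_i$ is a multiple of $\lambda$, and (C) gives $\theta_i(Y)\psi(Z,k)=\theta_i(Z)\psi(Y,k)$, so that $\operatorname{rank}\psi\le1$.

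By (S), for $i\le3$ the form $\langle u_i,\phi_YZ\rangle$ on $T\times T$ is therefore a nonzero multiple of $\theta_i^2$. The squares of three pairwise independent linear forms are linearly independent. So $u_1,u_2,u_3$ span an isotropic $3$-space in the nondegenerate $5$-space $Q$, which is impossible. ∎

Fix such a vector field $X$, and put $A_Y=\phi_X^{-1}\phi_Y\in\operatorname{End}\mathcal W$. By (F), these operators commute and are self-adjoint for $b_X$. By (S) and (C),
$$A_X=1,\qquad A_YZ=A_ZY\quad(Y,Z\in T),\qquad Yk\equiv A_Y(Xk)\bmod K.$$
Thus $\psi(Y,k)=\lambda A_Y(Xk)$, and the image $\mathcal D$ of $XK$ in $\mathcal W$ has dimension at least $4$. Call a subspace *invariant* if all the $A_Y$ preserve it.

**Lemma 8.** *$\mathcal T$ contains no nonzero invariant subspace.*

*Proof.* The hyperplane $\mathcal T$ is not invariant, since otherwise $\operatorname{rank}\psi\le1$. So $A_V\mathcal T=\mathcal W$. Let $Z\in T$ represent a vector of an invariant subspace of $\mathcal T$. For $Y\in V$ and $Y'\in T$,
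$$\lambda A_ZA_YY'=\lambda A_YA_{Y'}Z=0.$$
Hence $\lambda A_Z=0$. Then $\psi(Z,K)=0$, so $Z\in D$. ∎

It now suffices to extend $(f,W)$ to a pair $(g,W)$ on some $\tilde M\supset M$ such that
$$\begin{gathered}W\text{ is horizontal},\qquad\operatorname{im}dg\subset W_{\mathbb R},\\ \operatorname{im}dg\supset(\mathbb Cw)_{\mathbb R}\text{ along }M\text{ for some }w\in W\setminus(K+T),\end{gathered}\tag{5}$$
with holomorphic data as in Lemma 2 when $f$ is minimal.

Indeed, extend $X$ arbitrarily. Then $\phi_X$ remains onto $Q$ near $M$. By (F), $K=\ker\phi_X$ there, so $K$ has corank $5=q$ and Lemma 2 applies. Near $M$, the sections of $T^{1,0}N$ and their derivatives span $W^\perp$. This space has more than half the ambient dimension and is orthogonal to no nonzero real vector. So $F$ is nowhere holomorphic and nowhere contained in a hyperplane, and (a) follows.

After shrinking, $f$ is either minimal or nowhere minimal.

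### 5.2. The minimal case

By Lemma 6, $\phi_{\bar T}=0$. So $W$ is holomorphic and we may take $X\in T$. Write $f=G+\bar G$ with $G$ holomorphic. By Lemma 8 and polarization, there is $Y\in T$ with $A_YY\notin\mathcal T$. We take $X,Y$ constant in holomorphic coordinates near a point.

Let $m=n+r$. Choose linear coordinates $(x,u,y)\in\mathbb C^m\times\mathbb C^5\times\mathbb C^m$ in which the quadratic form is $u^{\mathsf T}u-2x^{\mathsf T}y$ and $W=\{u=y=0\}$ at that point. Nearby, $W$ is spanned by the columns of a holomorphic matrix
$$e=\begin{pmatrix}1_m\\ v\\ \Gamma\end{pmatrix}.$$
Let $x$ also denote the first component of $G$. The conditions that $W$ is horizontal and contains $\operatorname{im}dG$ read
$$\Gamma+\Gamma^{\mathsf T}=v^{\mathsf T}v,\qquad d\Gamma=v^{\mathsf T}dv,\qquad dG=e\,dx.\tag{6}$$
Their integrability conditions are
$$dv^{\mathsf T}\wedge dv=0,\qquad dv\wedge dx=0.\tag{7}$$

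Subscripts on $v,x,G$ denote derivatives. Identifying $\mathbb C^5$ with $Q$ by $u\mapsto(0,u,v^{\mathsf T}u)$, the matrix of $\phi_Z$ is $v_Z$. So $v_X$ has rank $5$. Inverting a fixed $5\times5$ submatrix gives a right inverse $R=R(v_X)$ that is holomorphic in $v_X$.

The Cauchy–Kovalevskaya theorem says that a system $h_t=\Phi(z,h,\partial_zh)$, with $\Phi$ and the initial data holomorphic, has a local holomorphic solution. Use it to extend $(v,x)$ to $\tilde M=M\times\{t\in\mathbb C:|t|<\varepsilon\}$ by
$$v_t=v_YRv_Y,\qquad x_t=Rv_Yx_Y.$$

We claim that (7) holds on $\tilde M$. Let $Z,Z'$ range over constant fields of type $(1,0)$ tangent to $M$. Suppose that the forms in (7) vanish on all pairs $(Z,Z')$ modulo $t^j$, that is,
$$v_Z^{\mathsf T}v_{Z'}\equiv v_{Z'}^{\mathsf T}v_Z,\qquad v_Zx_{Z'}\equiv v_{Z'}x_Z\pmod{t^j}.$$
This is true for $j=1$.

Put $B_Z=v_ZR$. The first congruence with $Z'=X$, multiplied on the left by $R^{\mathsf T}$, gives $v_Z\equiv B_Z^{\mathsf T}v_X$. Multiplying on the right by $R$ gives $B_Z\equiv B_Z^{\mathsf T}$. For general $Z'$, the same two multiplications give $B_ZB_{Z'}\equiv B_{Z'}B_Z$. Therefore $v_Z^{\mathsf T}v_t\equiv v_X^{\mathsf T}B_ZB_Y^2v_X$ is symmetric modulo $t^j$, and
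$$v_Zx_t=B_Zv_Yx_Y\equiv B_Yv_Zx_Y\equiv B_Yv_Yx_Z=v_tx_Z.$$
So each form $\Omega$ in (7) satisfies $\Omega(\partial_t,Z)\equiv0$. Since $\Omega$ is closed,
$$\partial_t\,\Omega(Z,Z')=Z\,\Omega(\partial_t,Z')-Z'\,\Omega(\partial_t,Z)\equiv0\pmod{t^j}.$$
Hence $\Omega(Z,Z')\equiv0$ modulo $t^{j+1}$, and the claim follows by induction.

Now integrate (6) to extend $\Gamma$ and $G$, and put $g=G+\bar G$. Along $M$ we have $\phi_XG_t=v_Xx_t=v_Yx_Y=\phi_YY$. So $G_t$ represents $A_YY\notin\mathcal T$, and (5) holds.

### 5.3. The non-minimal case

Here $f$ need not be analytic, but there is an explicit formula for $g$.

**Step 1: splitting $W$.** Let $T_0=\{Z\in T:\alpha(\bar T,Z)=0\}$. Then $D\subset T_0\ne T$. Put $\mathcal T_0=T_0/D$.

The forms $\lambda A_{\bar Z}$, $Z\in T$, vanish on $\mathcal D$, so they span at most a line. If $\lambda A_{\bar Z}=0$, then $A_{\bar Z}=0$ by Lemma 8, and $Z\in T_0$ by (H). Hence $T_0$ is a hyperplane of $T$. So $\alpha(\bar T,T)$ is spanned by a real unit vector $\xi\perp W$.

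Fix $Z\in T\setminus T_0$ and put $A=A_{\bar Z}\neq0$. Its kernel is invariant and contains the $3$-space $\mathcal T_0$, so it is a hyperplane by Lemma 8. Thus $\ker A=\ker\lambda A=\mathcal D$.

The image of $A$ is the invariant line through $AZ$. It is spanned by $w=\phi_X^{-1}\xi$. So $\phi_Vw=\mathbb C\xi$, and $w\notin\mathcal T$ by Lemma 8. Since $A$ is self-adjoint and $b_X(w,w)=1$, we have $\mathcal W=\mathcal D\oplus\mathbb Cw$.

For $Y\in T_0$ we have $A_YAZ=A_ZAY=0$, so $A_Yw=0$. Hence $A_{T_0}\mathcal D=A_{T_0}\mathcal W$ is an invariant subspace of $\mathcal D$. It contains
$$A_{T_0}\mathcal T=A_T\mathcal T_0=A_V\mathcal T_0\supset\mathcal T_0,$$
so it equals $\mathcal D$ by Lemma 8.

Let $W_0\subset W$ be the preimage of $\mathcal D$, and lift $w$ to a section of $W$. We have shown that
$$W=W_0\oplus\mathbb Cw,\qquad Vw\subset W+\mathbb C\xi,\qquad W_0=K+VK=K+T_0K.\tag{8}$$

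**Step 2: a constant subspace.** The closed $2$-form $d\partial f$ vanishes on $T\times T$ and $\bar T\times\bar T$, and equals $\alpha$ on $\bar T\times T$. So its kernel $T_0\oplus\bar T_0$ is integrable, and the form is invariant along the leaves. Hence $\xi$ is constant on the leaves. So are all its partial derivatives in a foliation chart.

All these derivatives are orthogonal to $W_0$, by induction on the order. Indeed, suppose $\eta\perp W_0$, and let $\eta'$ be a first partial derivative of $\eta$. Then $\eta'\perp K$, because $K+VK=W_0$. Differentiating along $T_0$ gives $\eta'\perp K+T_0K=W_0$.

After shrinking, $\xi$ and its partial derivatives span a real bundle that is closed under differentiation. This is a constant subspace $P\ni\xi$ with $P\perp W_0$.

Write $f=f_P+f_\perp$ and $w=w_P+w_\perp$ for the components along $P$ and $P^\perp$. By (8),
$$Vw_\perp\subset W_0+\mathbb Cw_\perp.\tag{9}$$

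Suppose $\langle w_\perp,w_\perp\rangle$ vanishes identically. Then $w_P$ is orthogonal to $W$, to $\xi$ and to $XW_0$. These span $W^\perp$, so $w_P\in W$. Thus $w_\perp\in W$, and $w_\perp\in K$ by (9). So we may replace $w$ by $w_P$.

If $\langle w_\perp,w_\perp\rangle$ does not vanish identically, we shrink $M$ and rescale $w$. We may therefore assume that
$$w_\perp=0\qquad\text{or}\qquad\langle w_\perp,w_\perp\rangle=1.$$
In both cases (9) gives $Vw_\perp\subset W_0$, and $\langle w_P,w_P\rangle=-\langle w_\perp,w_\perp\rangle$ is constant.

**Step 3: the formula.** Write $\partial f\equiv w\,\zeta\bmod W_0$. The $(1,0)$-form $\zeta$ is nowhere zero, since $AZ\ne0$. If $w_\perp\ne0$, then $\zeta=\langle\partial f,w_\perp\rangle$. This form is closed, because $d\partial f$ is a multiple of $\xi$ and $Vw_\perp\perp T$. In this case choose a function $z$ with $dz=\zeta$. If $w_\perp=0$, put $z=0$.

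Identify $M$ with the diagonal of $M\times M$. On a neighbourhood $\tilde M$ of the diagonal define
$$g(x,y)=f_\perp(x)+f_P(y)+2\operatorname{Re}\big[(z(y)-z(x))\,w_\perp(x)\big],$$
$$\tilde w(x,y)=w_\perp(x)+w_P(y),\qquad W(x,y)=W_0(x)\oplus\mathbb C\tilde w(x,y).$$
These extend $f$, $w$ and $W$.

The vector $\tilde w$ is null, and it and its derivatives are orthogonal to $W_0(x)$. Since $W_0$ is horizontal, so is the extended $W$. The derivative of $g$ in $x$ lies in $W_0(x)_{\mathbb R}$. Its derivative in $y$ is $2\operatorname{Re}(\tilde w\,\zeta_y)$, whose image is $(\mathbb C\tilde w)_{\mathbb R}$. So (5) holds.

This completes the proof of Theorem 1. ∎
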